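# The complexity of reachability in bidirected pushdown VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability in bidirected pushdown vector addition systems was known to lie between TOWER and ACKERMANN. We prove that it is TOWER-complete. With $2k$ counters it is $k$-EXPTIME-complete, and with $2k+1$ counters it lies between $k$-EXPTIME and $k$-EXPSPACE. With one counter it is polynomial-time equivalent to mean-payoff games. The upper bounds use canonical rewrite systems, as does Kapur's modular method for associative-commutative congruence closure.

## 1. Introduction

A *pushdown VASS* (PVASS) of dimension $d$ has a finite set $Q$ of states, a stack, and $d$ counters ranging over $\mathbb N$. A transition adds a vector of $\mathbb Z^d$ to the counters, pushes a letter, or pops a letter. Transitions that combine these operations can be split using fresh states.

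The system is *bidirected* if every transition from $p$ to $q$ comes with a transition from $q$ to $p$ of opposite effect. The *reachability problem* asks, for states $s,t$, whether $(s,0,\varepsilon)$ reaches $(t,0,\varepsilon)$. Updates are written in binary; unary notation gives an equivalent problem [8, §2].

### Previous results

The best known bounds are due to Ganardi, Majumdar, Pavlogiannis, Schütze and Zetzsche [8]. (See [17] for the complexity classes.)

- The problem is TOWER-hard and in ACKERMANN.
- In dimension $d$ it is in $\mathbf F_{4d+11}$. In dimension $2k+6$ it is $k$-EXPSPACE-hard.
- In dimension one it is in PSPACE.

Dimension one is the bidirected interleaved Dyck problem $\mathcal D_k\odot\mathcal D_1$ of program analysis. It was first shown decidable by Kjelstrøm and Pavlogiannis [13], and it is P-hard [9]. Reachability in general PVASS has since been proved decidable [1, 11], but this does not improve the bounds above.

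### New results

**Theorem 1.** Reachability in bidirected PVASS is TOWER-complete.

**Theorem 2.** Let $k\ge1$. In dimension $2k$ the problem is $k$-EXPTIME-complete. In dimension $2k+1$ it is $k$-EXPTIME-hard and in $k$-EXPSPACE.

**Theorem 3.** In dimension one the problem is polynomial-time Turing equivalent to solving mean-payoff games. In particular, it is in NP ∩ coNP.

A polynomial-time algorithm for mean-payoff games was announced by OpenAI in 2026 and refined by Comin [4]. Given that result, dimension one is P-complete. None of our proofs depends on it. For odd $d\ge3$, the gap between time and space in Theorem 2 remains open.

### Method

Kapur [12] computes congruence closure modulo associativity and commutativity (AC) by splitting the equations into flat components. Each component keeps its own canonical rewrite system, and the components exchange equalities. The exchange stops because they share only finitely many constants.

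A bidirected PVASS is also a set of flat equations. States are constants, counter valuations are AC monomials, and stack letters are unary symbols. Here, however, the unary symbols commute with the AC context, so the components share infinitely many terms. Saturation still terminates by Dickson's lemma, which leads to the Ackermannian bound of [8].

We bound the saturation by a counting argument that resembles Kapur's. We first import all equalities found by letting one counter go negative, in an induction modelled on Rackoff's [16]. After that, only an explicit finite set of normal forms can still be eliminated, and these play the role of the shared constants. Letting two counters go negative shows that the canonical systems also have few rules. This is why each exponential costs two counters.

## 2. Congruences and canonical systems

Let $n\ge2$ be the input size. Put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. For $X\ge2$, we write $\mathrm{poly}(X)$ for a bound $X^c$, where $c$ is an elementary function of $d$ alone. Norms are $\ell_1$-norms unless stated otherwise.

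A *point* is a pair $\alpha=(q,u)\in P\times\mathbb N^m$, where $P$ is a finite ordered set and $m\le d$. Its norm is $\|u\|$. Its *translates* are the points $\alpha+w=(q,u+w)$ with $w\in\mathbb N^m$, and we write $\alpha\le\alpha+w$.

A *congruence* is an equivalence relation on points that is closed under translation. In the congruence generated by a set of pairs, two points are equivalent exactly when they are joined by *steps*, that is, translates of the pairs used in either direction.

Order points by norm, then lexicographically by $u$, then by state. This well-order $\prec$ is preserved by translation. For a congruence $\Sigma$, let $\mathrm{nf}(\alpha)$ be the least point equivalent to $\alpha$, and let $\mathrm{Red}(\Sigma)=\{\alpha:\alpha\ne\mathrm{nf}(\alpha)\}$. This set is upward closed for $\le$.

The *canonical system* of $\Sigma$ consists of the *rules* $\lambda\to\mathrm{nf}(\lambda)$, where $\lambda$ is $\le$-minimal in $\mathrm{Red}(\Sigma)$. It is finite by Dickson's lemma. Translates of the rules reduce every point to its normal form, without repeating a point or increasing the norm. If $\Sigma\subsetneq\Sigma'$, then $\mathrm{Red}(\Sigma)\subsetneq\mathrm{Red}(\Sigma')$.

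We use four published facts.

- **(F1)** An ideal generated by polynomials of degree at most $e$ in $k$ variables has, for every monomial order, a Gröbner basis of degree at most $2(e^2/2+e)^{2^{k-1}}$ (Dubé [5]).
- **(F2)** If there are $r$ such generators, every member $g$ of the ideal is a combination of them with multipliers of degree at most $\deg g+(re)^{2^k}$ (Hermann; see Mayr and Meyer [15]).
- **(F3)** Consider directed steps given by pairs of points of norm at most $D\ge|P|$. If a point $\alpha$ can *cover* a point $\mu$ of norm at most $D$, meaning reach some point $\ge\mu$, then it can do so in $\mathrm{poly}(D)$ steps. The bound does not depend on $\alpha$ (Rackoff [16]).
- **(F4)** Vectors in $\mathbb R^r$ with sum zero and maximum norm at most $C$ can be ordered so that all partial sums have maximum norm at most $rC$ (Steinitz; see [10]).

**Lemma 1.** Let $\Sigma$ be generated by pairs of norm at most $D$, where $D\ge\max(2,|P|)$.

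(a) For $P'\subseteq P$, the canonical system of the restriction of $\Sigma$ to $P'\times\mathbb N^m$ has norm $\mathrm{poly}(D)$.

(b) Equivalent points of norm at most $D$ are joined by $\mathrm{poly}(D)$ steps through points of norm $\mathrm{poly}(D)$.

*Proof.* Let $P=\{1,\dots,N\}$. Encode $(i,u)$ by the monomial $x^uy_1^iy_2^{N-i}$ if $i\in P'$, and by $x^uy_0y_1^{i-1}y_2^{N-i}$ otherwise. The generating pairs give binomials, which generate an ideal $\mathfrak a$ over $\mathbb Q$. They also generate a congruence on all monomials.

All codes have degree $N$ in the $y$-variables. Hence the monomials congruent to a code are exactly the codes of the equivalent points. The coefficients of any element of $\mathfrak a$ sum to zero on each congruence class. So a monomial lies in the initial ideal exactly when it is congruent to a smaller monomial.

For (a), order monomials by the exponent of $y_0$, then by degree in $x$, then lexicographically in $x_1,\dots,x_m,y_1,y_2$. On codes of $P'$-points this order is $\prec$, and these codes precede all other codes. Thus a $P'$-point is reducible in the restriction exactly when its code lies in the initial ideal. If $(i,u)$ is minimal with this property, then $x^u$ is the $x$-part of a leading monomial of the Gröbner basis. Apply (F1).

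For (b), there are $\mathrm{poly}(D)$ generators. By (F2), the difference of the two codes is a linear combination of steps of degree $\mathrm{poly}(D)$. Summing coefficients over a connected component of the graph of these steps shows that the two codes lie in the same component. Take a simple path between them. ∎

A run is *balanced* if it ends at its initial stack height and never goes below it. Its *height* is the greatest number of letters above that level. Balanced runs join points of $Q\times\mathbb N^d$. They can be translated, reversed, and executed on top of any stack.

A *$\Sigma$-call* is a tuple $(\alpha,\gamma,\delta,\beta)$ of points such that $\gamma\mathrel\Sigma\delta$, and pushes of the same letter lead from $\alpha$ to $\gamma$ and from $\beta$ to $\delta$. Its *outer pair* is $(\alpha,\beta)$ and its *inner pair* is $(\gamma,\delta)$.

**Lemma 2.** Suppose the canonical system of $\Sigma$ has norm at most $D\ge n$. There is a set of *basic* $\Sigma$-calls, of norm $\mathrm{poly}(D)$, with the following property. Every $\Sigma$-call $(\alpha,\gamma,\delta,\beta)$ splits into translates $(\alpha_j,\gamma_j,\gamma_{j+1},\alpha_{j+1})$ of basic calls, $0\le j<r$, with $(\alpha_0,\gamma_0)=(\alpha,\gamma)$ and $(\alpha_r,\gamma_r)=(\beta,\delta)$.

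*Proof.* Fix a letter. For each transition $e$ that pushes it, add a new state $e$ and the generating pair $((e,0),(q,0))$, where $q$ is the target of $e$. Equivalent pairs of points on the new states correspond exactly to the $\Sigma$-calls with this letter. Apply Lemma 1(a) to the new states, and take the resulting rules in both directions. ∎

## 3. Upper bounds

### 3.1 The induction

For a set $I$ of counters, an *$I$-run* is a run in which the counters outside $I$ may be negative. Its *amplitude* is the largest difference between two values of the same counter along it.

Let $f(m)$ be the least $b\ge2^n$ with the following property:

> For $|I|\le m$, every balanced $I$-run can be replaced by an $I$-run with the same endpoints that is a concatenation of balanced runs of amplitude at most $b$.

Put $f(-1)=2^n$.

**Proposition.** We have $f(0),f(1)\le2^{\mathrm{poly}(n)}$, and for $2\le m\le d$,
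$$f(m)\le f(m-1)^{\mathrm{poly}(f(m-2))}.$$

We prove this by induction on $m$. Fix $I$ with $|I|=m$.

Let $S_b$ be the set of pairs of points joined by a balanced run with all counter values in $[0,b]$. Subtracting from each counter its minimum along a run gives the following observation.

> **(1)** After projection to $I$, the endpoints of a balanced $I$-run of amplitude at most $b$ form a translate of a pair in $S_b$.

Define a bidirected system $\mathcal A$ on the points $Q\times\mathbb N^I$. It has the original stack transitions. Its counter transitions are the projections of the pairs in $S_{f(m-1)}$, usable in all translates. Each carries a *weight*, namely its effect on the counters outside $I$. Weights add along runs.

Every $I$-run projects to a run of $\mathcal A$. Conversely, a run of $\mathcal A$ lifts to an $I$-run if we accumulate the weights and expand each transition into the run that defines it. The expansion adds at most $2f(m-1)$ to the amplitude.

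Let $\Sigma_h$ be the congruence "joined by a balanced run of $\mathcal A$ of height at most $h$", and let $\Sigma_\infty=\bigcup_h\Sigma_h$. The counter transitions generate $\Sigma_0$. Together with the outer pairs of $\Sigma_h$-calls, they generate $\Sigma_{h+1}$.

For $1\le j\le\min(2,m)$, let $\Theta_j\subseteq\Sigma_0$ be the congruence generated by the projection of $S_{f(m-j)}$.

### 3.2 Few rounds and few rules

**Lemma 3.** There are bounds $D=\mathrm{poly}(f(m-1))$ and $\ell$, with $\ell=n$ for $m\le1$ and $\ell=\mathrm{poly}(f(m-2))$ otherwise, such that:

(a) every $\Sigma_h$ has a canonical system of norm at most $D$, and $\Sigma_D=\Sigma_\infty$;

(b) every $\Sigma_h$ has at most $\ell$ rules, and for $m\ge2$ so does every congruence between $\Theta_2$ and $\Sigma_\infty$.

*Proof.* For $m=0$ there are only $|Q|$ points, and the claims are clear. Let $m\ge1$. By Lemma 1, the rules of $\Theta_j$ have norm at most some $D_j=\mathrm{poly}(f(m-j))$. We claim:

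> **(2)** A point of $\mathrm{Red}(\Sigma_\infty)\setminus\mathrm{Red}(\Theta_j)$ has fewer than $j$ coordinates that are at least $D_j$.

Suppose $\alpha\in\mathrm{Red}(\Sigma_\infty)$ is at least $D_j$ on a set $J$ of $j$ coordinates. Choose $\beta\prec\alpha$ equivalent to it, and lift a balanced run from $\alpha$ to $\beta$ to an $I$-run. This is also an $(I\setminus J)$-run. Replace it by a concatenation of balanced $(I\setminus J)$-runs of amplitude at most $f(m-j)$.

Translating by a large vector $w$ supported on $J$ makes the new run an $I$-run. By (1), $\alpha+w$ and $\beta+w$ are $\Theta_j$-equivalent. So $\alpha+w\ge\lambda$ for some left side $\lambda$ of $\Theta_j$. On $J$, the entries of $\alpha$ already dominate those of $\lambda$. Therefore $\alpha\ge\lambda$, which proves (2).

Now let $\Theta_j\subseteq\Sigma\subseteq\Sigma_\infty$. A left side of $\Sigma$ that lies in $\mathrm{Red}(\Theta_j)$ is minimal there, so it has norm at most $D_j$. Every other left side is subject to (2).

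Taking $j=1$ bounds the norms of the rules by $mD_1$. Moreover, each strict inclusion $\Sigma_h\subsetneq\Sigma_{h+1}$ makes a new point of $Q\times[0,D_1)^m$ reducible. Once two consecutive congruences agree, the chain is constant. This proves (a).

The left sides form an antichain, so each line parallel to a coordinate axis contains at most one. For $m=1$ there are only $|Q|$ such lines. For $m\ge2$, taking $j=2$ places all left sides on at most $|Q|\,m\,(D_2+1)^{m-1}$ such lines. This proves (b). ∎

Enlarge $D$ so that it also bounds $n$, $\ell$, $f(m-1)$, and the norms and weights of the transitions of $\mathcal A$.

**Lemma 4.** There is $W=\mathrm{poly}(D)$ such that, for $h\le D$, any two $\Sigma_h$-equivalent points of norm at most $D$ are joined by a balanced run of $\mathcal A$ of height at most $h$ through points of norm at most $W$.

*Proof.* Lemmas 1(b), 2 and 3 give a bound $W_0=\mathrm{poly}(D)$, independent of $h$, with this property:

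> **(3)** The two sides of a rule of $\Sigma_h$ are joined by $\mathrm{poly}(D)$ steps through points of norm at most $W_0$. Each step is a counter transition or, if $h>0$, the outer pair of a $\Sigma_{h-1}$-call.

We show by induction on $h$ that, for every $M$, $\Sigma_h$-equivalent points of norm at most $M$ are joined within height $h$ and norm $M+(h+1)W_0$.

Reduce both points to normal form. Each step is a rule translated by a vector of norm at most $M$. Expand the rule by (3), and expand the inner pairs of its calls by the induction hypothesis. Before translation, all norms are at most $W_0+hW_0$. This proves the claim, and we take $W=D+(D+1)W_0$. ∎

### 3.3 Controlling the other counters

The runs of Lemma 4 may have length exponential in $D$, and hence exponential weight. We now replace the exponent $D$ by $\ell$.

The *effect* of a run of $\mathcal A$ is its total displacement in $\mathbb Z^d$, including its weight. Its *radius* is the largest norm of the effect of a prefix. We use the following estimate repeatedly.

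> **(4)** Suppose a run consists of $N$ pieces, each with effect of norm at most $E$. Suppose each piece is a single transition or a possibly reversed run of radius at most $R$. Then the whole run has radius at most $R+NE$.

The use of (F4) in the next proof follows Eisenbrand and Weismantel [7].

**Lemma 5.** Every rule of $\Sigma_\infty$ is realised by a balanced run of $\mathcal A$ of radius $\mathrm{poly}(D)^\ell$.

*Proof.* Put
$$C=4|Q|(W+1)^m+D,\qquad L=(2\ell C+1)^\ell,\qquad \Omega=LC.$$
For $h=0,\dots,D$, we realise every rule of $\Sigma_h$ by a balanced run, of any height, with weight of norm at most $\Omega$ and radius at most $R_h$. Here $R_{-1}=0$ and
$$R_h=R_{h-1}+\mathrm{poly}(D)\,\Omega^2,$$
with the polynomial independent of $h$. Since $\Sigma_D=\Sigma_\infty$, this suffices.

*Provisional runs.* Let $\Sigma_h$ have $r\le\ell$ rules. Expand its $i$-th rule by (3). Join each inner pair through its $\Sigma_{h-1}$-normal form, using the runs already constructed. This gives a run $\sigma_i$ with $\mathrm{poly}(D)$ pieces. Its weight $g_i$ has norm $\mathrm{poly}(D)\,\Omega$, and by (4) its radius is at most $R_{h-1}+\mathrm{poly}(D)\,\Omega$. We must bring the weight back down to $\Omega$.

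For each point $\alpha$ of norm at most $W$, fix a reduction to its $\Sigma_h$-normal form. Let $\nu(\alpha)\in\mathbb N^r$ count how often each rule is used. Then $\|\nu(\alpha)\|\le C/4$.

For equivalent $\alpha,\beta$, let $[\alpha,\beta]$ be the run that follows the reduction of $\alpha$ and then the reversed reduction of $\beta$, realising rules by translates of the $\sigma_i$. Its weight is $(\nu(\alpha)-\nu(\beta))\cdot g$, where $a\cdot g=\sum_i a_ig_i$.

*Correcting loops.* Fix the $i$-th rule $\lambda\to\lambda'$. No other rule applies to $\lambda$, so $\nu(\lambda)-\nu(\lambda')$ is the unit vector $e_i$. Take a run $\rho$ from $\lambda$ to $\lambda'$ given by Lemma 4. The endpoints of each balanced factor of $\rho$ are $\Sigma_h$-equivalent. Form the following loops.

- For each counter step $\alpha\to\beta$ of $\rho$, of weight $b$, take $[\alpha,\beta]$ followed by the reversed step. Its weight is $a\cdot g-b$, where $a=\nu(\alpha)-\nu(\beta)$.
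- For each push $\alpha\to\gamma$ of $\rho$ with matching pop $\delta\to\beta$, take $[\alpha,\beta]$, the push $\beta\to\delta$, the run $[\delta,\gamma]$, and the pop $\gamma\to\alpha$. Its weight is $a\cdot g-b$, where $a=\nu(\alpha)-\nu(\gamma)+\nu(\delta)-\nu(\beta)$ and $b=0$.

Index these loops by $j$. We have $\|a_j\|,\|b_j\|\le C$. Each step of $\rho$ is accounted for exactly once, so the sum telescopes:
$$\sum_j a_j=\nu(\lambda)-\nu(\lambda')=e_i.$$

Each loop can be moved to $\lambda$. The prefix of $\rho$ leading to its base point consists of at most $h$ unmatched pushes, separated by balanced factors. Replace each factor by the corresponding run $[\cdot,\cdot]$. Follow the resulting path, execute the loop, and return along the reversed path. This gives a balanced loop $\kappa_j$ at $\lambda$ of weight $a_j\cdot g-b_j$. It consists of $\mathrm{poly}(D)$ transitions and provisional runs.

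*Few loops suffice.* Choose a minimal set $F$ of indices with $\sum_{j\in F}a_j=e_i$. Adjoin $-e_i$ to these vectors and order the family by (F4). If $|F|\ge L$, two proper prefixes (one may be empty) have the same sum. The family then splits into two nonempty parts of sum zero. Deleting the part without the adjoined vector contradicts minimality. Hence $|F|<L$.

Run the reverses of the $\kappa_j$ for $j\in F$, and then $\sigma_i$. The weight is
$$g_i-\sum_{j\in F}(a_j\cdot g-b_j)=\sum_{j\in F}b_j,$$
which has norm at most $\Omega$. The run has $\mathrm{poly}(D)\,L$ pieces, each with effect of norm $\mathrm{poly}(D)\,\Omega$. So (4) gives the required radius. ∎

It remains to obtain every possible weight between two points. We use the superpositions of AC completion [12, §3] and the principle, due to Squier [18], that critical pairs generate all loops.

**Lemma 6.** Every balanced run of $\mathcal A$ can be replaced by a concatenation of balanced runs of radius $\mathrm{poly}(D)^\ell$, with the same endpoints and weight.

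*Proof.* Work with $\Sigma_\infty$, and give each rule the run and weight from Lemma 5. Fix a reduction of every point $\alpha$, and let $\varphi(\alpha)$ be its weight. Define $[\alpha,\beta]$ from these reductions as before. There are three kinds of *basic loops*.

1. For two rules whose left sides have the same state, let $\mu$ be the componentwise maximum of the left sides. The rules rewrite $\mu$ to $\mu'$ and $\mu''$. Take $\mu\to\mu'$, then $[\mu',\mu'']$, then the reverse of $\mu\to\mu''$.
2. For a counter transition $(\alpha,\beta)$, take the transition followed by $[\beta,\alpha]$.
3. For a basic call $(\alpha,\gamma,\delta,\beta)$, take the push to $\gamma$, then $[\gamma,\delta]$, the pop to $\beta$, and $[\beta,\alpha]$.

Each basic loop has a base point of norm $\mathrm{poly}(D)$. It consists of $\mathrm{poly}(D)$ transitions and rule steps.

Call a basic loop *accessible from $\alpha$* if $\alpha$ can cover its base point using pushes and rule steps in either direction. Let $H(\alpha)$ be the group generated by the weights of the accessible basic loops. Then $H$ is constant on equivalence classes, and $H(\gamma)\subseteq H(\alpha)$ for every push $\alpha\to\gamma$. We claim:

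> **(5)** Every balanced run from $\alpha$ to $\beta$ has weight congruent to $\varphi(\alpha)-\varphi(\beta)$ modulo $H(\alpha)$.

First, all reductions of $\alpha$ to normal form have the same weight modulo $H(\alpha)$. We prove this by induction along $\prec$. Two different first steps $\alpha\to\alpha'$ and $\alpha\to\alpha''$ belong to a translate of a loop of the first kind. This translate reduces $\alpha'$ and $\alpha''$ to a common point, from which we continue to the normal form. The two resulting reductions differ in weight by the weight of the loop, which lies in $H(\alpha)$. The induction hypothesis at $\alpha'$ and $\alpha''$ handles all other continuations.

Consequently (5) holds for every rule step, and so for every sequence of rule steps in either direction.

Now use induction on the length of a balanced run. Statement (5) is preserved by concatenation. For a counter step, it follows from a translate of a loop of the second kind.

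The remaining case is a push $\alpha\to\gamma$, a balanced run from $\gamma$ to $\delta$, and a pop $\delta\to\beta$. By induction, its weight is $\varphi(\gamma)-\varphi(\delta)$ modulo $H(\gamma)\subseteq H(\alpha)$. Split the call by Lemma 2. All the points $\alpha_j$ are equivalent to $\alpha$, so translates of loops of the third kind give
$$\varphi(\gamma_j)-\varphi(\gamma_{j+1})\equiv\varphi(\alpha_j)-\varphi(\alpha_{j+1})\pmod{H(\alpha)}.$$
Summing over $j$ proves (5).

Thus the weight of a given run differs from that of $[\alpha,\beta]$ by a signed sum of weights of accessible basic loops. By (F3), each such loop can be reached from $\alpha$, in translated form, by $\mathrm{poly}(D)$ pushes and rule steps. Go there, execute the loop or its reverse, and return. By (4), this balanced loop at $\alpha$ has radius $\mathrm{poly}(D)^\ell$. Concatenate these loops with the individual rule steps of $[\alpha,\beta]$. ∎

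Lifting the runs of Lemma 6 gives $f(m)\le\mathrm{poly}(D)^\ell$. With the values of $D$ and $\ell$ from Lemma 3, this proves the Proposition.

### 3.4 The algorithms

The Proposition gives $f(m)\le\exp_{\lfloor m/2\rfloor+1}(\mathrm{poly}(n))$. Apply Lemmas 3 and 4 with $I$ the set of all $d\ge1$ counters, and expand the transitions of $\mathcal A$. Every positive instance then has a witnessing run whose counters are at most $\mathrm{poly}(f(d-1))$, and hence at most a computable bound
$$B=\exp_{\lceil d/2\rceil}(\mathrm{poly}(n)).$$

Store the counters in the control state and solve ordinary pushdown reachability. This takes time $\mathrm{poly}(B)$. For $d=2k$ we obtain $k$-EXPTIME. For unrestricted $d\le n$ we obtain TOWER, which together with the lower bound of [8] proves **Theorem 1**.

Now fix $d=2k+1$ with $k\ge1$. Take a computable $b=\exp_k(\mathrm{poly}(n))$ with $f(d-2)\le b\le B$, and compute $S_b$ by pushdown reachability. Start with the congruence $\Sigma$ that $S_b$ generates. While some $\Sigma$-call with counter values at most $B$ has its outer pair outside $\Sigma$, add that pair and replace the stored generators by the new canonical system.

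The loop terminates, since there are finitely many such pairs. All pairs added are reachable. By induction on height, the final $\Sigma$ contains the endpoints of every balanced run bounded by $B$. So it decides the instance.

Throughout, $\Theta_2\subseteq\Sigma\subseteq\Sigma_\infty$, so there are at most $\exp_k(\mathrm{poly}(n))$ rules by Lemma 3(b). Also, $\Sigma$ is generated by pairs with entries at most $B$. By Lemma 1(a), each rule therefore needs only $O(\log B)=\exp_k(\mathrm{poly}(n))$ bits.

By Lemma 1(b) and Savitch's theorem, equivalence of points of norm $\mathrm{poly}(B)$ can be tested in space $\exp_k(\mathrm{poly}(n))$. Each canonical system can then be found by exhaustive search in the same space. This proves the upper bounds of Theorem 2.

## 4. Lower bounds

### 4.1 Reversible programs

A *program* is a finite set of procedures. Each procedure $X$ has finitely many *alternatives*, separated by $\mid$. An alternative is a sequence of counter updates, calls $Y$, and inverse calls $Y^{-1}$. Reading sequences as composition and alternatives as union, let $\mathcal R_X\subseteq\mathbb N^d\times\mathbb N^d$ be the least solution of these equations.

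We compile a program into a bidirected PVASS. Each $X$ has *boundary states* $\mathrm{in}_X$ and $\mathrm{out}_X$, and each alternative is a fresh path between them. An empty alternative is a zero update. A call $Y$ from $p$ to $q$ has its own stack letter, which is pushed from $p$ to $\mathrm{in}_Y$ and from $q$ to $\mathrm{out}_Y$. For $Y^{-1}$, the two targets are exchanged. Finally, add all inverse transitions.

Call the program *reversible* on sets $U_X\subseteq\mathbb N^d$ if:

(i) every $u\in U_X$ has at most one successor and at most one predecessor under $\mathcal R_X$, and these lie in $U_X$;

(ii) executing an alternative of $X$ forwards or backwards from $U_X$, according to the relations $\mathcal R$, enters each called procedure $Y$ only with valuations in $U_Y$.

**Lemma 7.** In a reversible program, for $u\in U_X$, a balanced run joins $(\mathrm{in}_X,u)$ to $(\mathrm{out}_X,v)$ if and only if $(u,v)\in\mathcal R_X$.

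*Proof.* The "if" direction is immediate. For the converse, we prove a stronger claim by induction on height. A balanced run between boundary states of $X$ that starts in $U_X$ ends either at its starting point or at that point's $\mathcal R_X$-partner on the other boundary.

Cut the run wherever the stack is at its initial level. By (ii) and the induction hypothesis, each segment either changes nothing or executes one instruction forwards or backwards. By (i), going back over an instruction restores the previous valuation. So between consecutive visits to the boundary at this level, the run either returns to the same point or traverses an alternative. By (i) again, it visits only the two claimed boundary points. ∎

### 4.2 Hardness with $2k$ counters

As in [8, 14], we use one pair of counters for each exponential. The counters of *level* $j$ are $x_j,y_j$, for $1\le j\le k$. Let $r\ge2$ be a power of two, and put $N_1=2^r$ and $N_{j+1}=2^{N_j}$.

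Let $v$ be plus or minus the unit vector of a counter of level at least $j$. We define a procedure $A_j^v$ that adds $N_jv$. The procedure $A_1^v$ is a single update. Writing calls of $A_j$ as additions of $\pm N_j$, put
$$A_{j+1}^v=[y_j{+}N_j]\ B_j^v\ [y_j{-}N_j],$$
$$B_j^v=[x_j{-}N_j]\,[x_j{+}N_j]\,[+v]\ \ \big|\ \ [x_j{+}1,\,y_j{-}1]\ B_j^v\,B_j^v\ [x_j{-}1,\,y_j{+}1].$$
The set $U$ for $A_j^v$ requires all levels below $j$ to be zero. The set for $B_j^v$ also requires $x_j+y_j=N_j$.

On these sets, $A_j^v$ acts exactly as the update $N_jv$ and $B_j^v$ as the update $2^{y_j}v$, both forwards and backwards. This follows by induction on $j$ and then on $y_j$. Indeed, only the first alternative of $B_j^v$ can succeed when $y_j=0$, and only the second when $y_j>0$. Conditions (i) and (ii) follow.

Write $x=x_k$, $y=y_k$ and $N=N_k$. For the next procedures, $U$ requires the lower levels to be zero and $x+y=2N$. Let $\langle z\rangle$ add $z$ to $x$ and subtract $z$ from $y$. Multiples of $N$ are added by calls of $A_k$. Define
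$$\mathrm{Half}=[y{-}2N]\,[y{+}2N]\ \ \big|\ \ \langle-2\rangle\ \mathrm{Half}\ \langle1\rangle.$$
The first alternative tests $x=0$. So Half acts on $x$ as the partial injection $2z\mapsto z$. For bits $a,b$, put
$$T_{a,b}=\langle-a\rangle\,\langle bN\rangle\ \mathrm{Half}.$$
View $x<N$ as a queue of $\log_2N$ bits. Then $T_{a,b}$ checks that the lowest bit is $a$, removes it, and appends $b$ at the other end. Both Half and $T_{a,b}$ satisfy (i) and (ii).

Every language in $k$-EXPTIME is accepted by an alternating machine in space $\exp_{k-1}(n^{O(1)})$ [3]. Choose $r$ polynomially large, so that the tape fits into $\log_2N=\exp_{k-1}(r)$ bits.

Store the tape circularly in the queue, using blocks whose length is a power of two and marking the head position. Each machine step is simulated by cycling through the queue. The queue is initially zero, and the finite control first writes the input. This gives an alternating machine of polynomial size whose moves $(q,a,b,q')$ remove $a$ and append $b$. We may assume that each universal state has a move on each bit.

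Represent such a move by the sequence $T_{a,b}\,M_{q'}\,T_{a,b}^{-1}$, and define procedures $M_q$ as follows.

- An existential state has one alternative for each move.
- A universal state has one alternative for each bit $a$, concatenating the sequences of all its moves that read $a$.
- An accepting state has the empty alternative, and a rejecting state has none.

On $U$, each $\mathcal R_{M_q}$ is contained in the identity. For $x<N$, it fixes the valuation exactly when the machine accepts from $(q,x)$, because the two conditions have the same inductive definition.

Finally, put $\mathrm{Main}=[y{+}2N]\,M_{q_0}\,[y{-}2N]$, with $U_{\mathrm{Main}}=\{0\}$. The whole program is reversible and has polynomial size. By Lemma 7, $\mathrm{in}_{\mathrm{Main}}$ reaches $\mathrm{out}_{\mathrm{Main}}$ exactly when the machine accepts. Adding an unused counter gives hardness in dimension $2k+1$. This completes the proof of **Theorem 2**.

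## 5. One counter

In a mean-payoff game, players Max and Min move along an integer-weighted graph without sinks. The question is whether Max can force a positive limiting average. Both players have optimal positional strategies [6], and the problem is in NP ∩ coNP [19]. It is polynomial-time equivalent to *energy games*, in which Max must keep a given initial credit, plus the accumulated weight, nonnegative forever [2].

### 5.1 From games to reachability

Consider a game with $N$ vertices and weights bounded in absolute value by $w\ge1$. Put $Z=Nw$. Represent an edge of weight $z$ into $v'$ by the sequence $[+z]\,X_{v'}\,[-z]$.

For a Max vertex $v$, the procedure $X_v$ has one alternative for each outgoing edge. For a Min vertex, it has one alternative concatenating all outgoing edges. Every $X_v$ also has the alternative $[-2Z]\,[+2Z]$. Put $\mathrm{Main}=[+Z]\,X_{v_0}\,[-Z]$.

All the relations are contained in the identity, so Lemma 7 applies with $U_X=\mathbb N$. Hence Main can be traversed from $0$ exactly when Max can force the credit from $Z$ up to at least $2Z$ while keeping it nonnegative.

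If the game has positive value, an optimal positional strategy of Max permits only positive cycles. The accumulated weight then stays above $-Z$ and tends to infinity, so Max succeeds. Otherwise Min can permit only nonpositive cycles, which keeps the accumulated weight below $Z$. This is the required reduction.

### 5.2 From reachability to games

In a *credit game*, Max must reach a target vertex while keeping the credit nonnegative.

**Lemma 8.** The least winning credits of a credit game can be computed in polynomial time with a mean-payoff oracle.

*Proof.* Keep only the $N$ vertices from which Max can force the target when weights are ignored. If $w$ bounds the weights, then credit $Z=Nw$ wins within $N$ moves.

The vector of least credits that win within $i$ moves is nonincreasing in $i$. It lies in $[0,Z]^N$ for $i\ge N$, and it is constant once it repeats. So if Max wins, she wins in fewer than $\Lambda=N(Z+1)+1$ moves.

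Replace each weight $z$ by $\Lambda z-1$, and the initial credit $x$ by $\Lambda(x+1)-1$. Make the target absorbing, with a loop of weight zero. Until the target is reached, if the old credit after $i$ moves is $x_i$, the new credit is $\Lambda(x_i+1)-1-i$.

A win in fewer than $\Lambda$ moves therefore wins the new energy game. Conversely, a winning energy strategy keeps $x_i\ge0$. On a play that avoids the target it makes $x_i$ tend to infinity, and Max can force the target once $x_i\ge Z$. Binary search on $x\le Z$ finishes the proof. ∎

We may assume that the given one-dimensional PVASS has unary updates. A *type* is a triple $\tau=(p,z,q)$ with $z\in\mathbb Z$. The *fact* $(\tau,x)$ asserts that a balanced run joins its *source* $(p,x)$ to $(q,x+z)$. The true facts are exactly those derived by these rules:

- **Axioms.** The types $(p,0,p)$ and the types of counter transitions hold at every $x\ge\max(0,-z)$.
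- **Composition.** From $((p,z,q),x)$ and $((q,z',q'),x+z)$, infer $((p,z+z',q'),x)$.
- **Call.** From $((p',z,q'),x)$, infer $((p,z,q),x)$ if the same letter is pushed from $p$ to $p'$ and from $q$ to $q'$.

Let $K$ be a finite set of types containing the axiom types. Let $\theta_K(\tau)$ be the least $x$ for which $(\tau,x)$ is *$K$-derivable*, meaning derivable using only types in $K$.

These thresholds are the least credits of a credit game of polynomial size. Max picks a rule and Min picks a premise. The second premise of a composition has weight $z$, and the other premises have weight $0$. An axiom leads to the target with weight $z$. So Lemma 8 computes $\theta_K$.

There may be infinitely many relevant types. We show that polynomially many suffice, except at points where the counter can be pumped.

A *$K$-edge* is a fact obtained from one axiom, or from one rule with given premise types in $K$, taken at the least $x$ permitted by the axiom or by $\theta_K$. Its own type need not lie in $K$. There are polynomially many $K$-edges. Every $K$-derivable fact is a translate of one.

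**Construction.** Let $K_0$ be the set of axiom types. For $j=0,\dots,|Q|^2$, compute the $K_j$-edges. For each pair $(p,q)$ that has such an edge, choose one with least $x$. Add the chosen types to $K_j$ to form $K_{j+1}$.

Let $K$ be the last set of types, and let $V$ be the set of all edges computed in all rounds. The largest $|z|$ at most doubles in each round, so the construction takes polynomial time with the oracle.

A point $(p,x)$ is a *conflict* if $V$ contains edges $((p,z,q),x_1)$ and $((p,z',q),x_2)$ with $z\ne z'$ and $x_1,x_2\le x$. A point is *safe* if it cannot reach a conflict by pushes and translates of edges in $V$. Safety is preserved by these moves and by lowering the counter. Testing it is a one-player case of Lemma 8: an edge $((p,z,q),x)$ becomes two moves, of weights $-x$ and $x+z$.

**Lemma 9.**

(a) Every true fact with a safe source is $K$-derivable.

(b) If $(p,x)$ is unsafe, a balanced run joins it to $(p,x+a)$ for some $a>0$.

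*Proof.* (a) Call a type *safe* if it is the type of an edge in $V$ with a safe source. Each pair $(p,q)$ has at most one safe type, since otherwise the larger of the two sources would be a conflict.

Suppose some true fact $(\tau,x)$ with a safe source is not $K_j$-derivable. Choose one with a smallest derivation. It is not an axiom. Its first premise has a safe source, so it is $K_j$-derivable and is a translate of an edge in $V$. Hence the second premise, if there is one, also has a safe source and is $K_j$-derivable.

It follows that $\tau\notin K_j$, and that there is a $K_j$-edge $(\tau,x')$ with $x'\le x$. The edge chosen for the same pair of states in round $j$ has threshold at most $x'$. Since our source is not a conflict, the chosen type is $\tau$. So round $j$ adds a new safe type.

This can happen in at most $|Q|^2$ of the $|Q|^2+1$ rounds. Thus (a) holds for some $K_j$, and therefore for $K$.

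(b) Consider a conflict $(p',x')$ with offsets $z<z'$, and put $a=z'-z$. Follow the edge of offset $z'$, and then the reverse of the other edge, translated upwards. This leads to $(p',x'+a)$. From an unsafe point, go to a conflict, perform this pumping, and return along the reversed path translated by $a$. ∎

We can now decide whether $(s,0)$ reaches $(t,0)$. If either point is safe, Lemma 9(a) and symmetry let us read the answer from $\theta_K$.

Otherwise, Lemma 9(b) pumps both points to arbitrarily large common counter values. Reachability is then equivalent to reachability with the counter ranging over $\mathbb Z$, since a high enough translate of any such run is nonnegative. This last step follows [13]. Reachability in bidirected PVASS over $\mathbb Z$ is in P [9], which proves **Theorem 3**.
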